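\documentclass[12pt]{amsart}
\usepackage[top=1.3in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage,colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ktop}{K^{\operatorname{top}}}
\newcommand{\rr}{\rtimes_{\operatorname{r}}}
\newcommand{\Cr}{C^*_{\operatorname{r}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\title[The strong Novikov conjecture and group extensions]{The strong Novikov conjecture is not closed under group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
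We construct a short exact sequence $1\to N\to G\to\Z\to1$, with $G$ finitely generated, such that the reduced Baum--Connes assembly map of $N$ is injective for every coefficient algebra, while the assembly map of $G$ with trivial coefficients is not rationally injective. We also give a torsion-free extension for which injectivity fails with commutative coefficients. Injectivity for $N$ follows from an operator norm localization theorem for graphical small cancellation groups. The same theorem shows that Osajda's groups containing expanders satisfy the strong Novikov conjecture with all coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Many cases of the Novikov conjecture on higher signatures have been proved through the $K$-theory of group $C^*$-algebras. For a countable discrete group $\Gamma$ and a separable $\Gamma$-$C^*$-algebra $B$, consider the Baum--Connes assembly map \cite{BCH}
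$$
\mu:\Ktop_*(\Gamma;B)=KK^\Gamma_*(\mathcal E\Gamma,B)\to K_*(B\rr\Gamma),
$$
where $\mathcal E\Gamma$ is the universal proper $\Gamma$-space. We say that $\Gamma$ satisfies the \emph{strong Novikov conjecture with coefficients} if $\mu$ is injective for every $B$. The \emph{rational strong Novikov conjecture} is the weaker statement that $\mu\otimes\mathbb Q$ is injective for $B=\mathbb C$. It already implies the Novikov conjecture.

Bijectivity of $\mu$ behaves well under extensions. Oyono-Oyono \cite{Oyono} and Chabert--Echterhoff \cite{CE} showed that the Baum--Connes conjecture with coefficients holds for $G$ if it holds for $G/N$ and for the preimages of the finite subgroups of $G/N$. In particular, it passes from $N$ to every semidirect product $N\rtimes\Z$.

For injectivity, there are several partial results. Groups which coarsely embed into Hilbert space satisfy the strong Novikov conjecture with coefficients, by Yu \cite{Yu00} and Skandalis--Tu--Yu \cite{STY}. Deng \cite{Deng} proved the same for $G$ whenever $N$ and $G/N$ are coarsely embeddable, although $G$ need not be \cite{AT}. Zhang \cite{Zhang} proved that the conjecture with coefficients is closed under direct products and under extensions with a-T-menable or hyperbolic kernel. He asked whether it is closed under all extensions \cite[Question 1.1]{Zhang}. A recent preprint of OpenAI \cite{OAI1} shows that the rational strong Novikov conjecture is false in general. This does not decide the question, since a negative answer requires a kernel and a quotient for which injectivity holds with \emph{every} coefficient algebra.

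We show that the answer is negative, already for the quotient $\Z$, and that even the weakest form of the conjecture can be lost.

\begin{thm}\label{main}
There is a short exact sequence $1\to N\to G\to\Z\to1$, with $G$ finitely generated, such that
\begin{enumerate}
\item $N$ satisfies the strong Novikov conjecture with coefficients;
\item the kernel of $\mu:\Ktop_0(G;\mathbb C)\to K_0(\Cr G)$ contains an element of infinite order.
\end{enumerate}
Statement (2) also holds for every countable group containing $G$.
\end{thm}

Thus coarse embeddability of the kernel in Deng's theorem cannot be replaced by the strong Novikov conjecture with coefficients. No hypothesis on the quotient repairs this, unless it excludes elements of infinite order.

\begin{cor}\label{anyquotient}
Let $Q$ be a countable group with an element of infinite order. There is a countable group $K$ satisfying the strong Novikov conjecture with coefficients, and an action of $Q$ on $K$, such that $K\rtimes Q$ does not satisfy the rational strong Novikov conjecture.
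\end{cor}

The group $G$ has torsion, and our proof of (2) uses it. If coefficients are allowed, torsion can be avoided. The next theorem therefore answers Zhang's question for rational injectivity of the Mishchenko--Kasparov assembly map as well.

\begin{thm}\label{torsionfree}
There is a finitely generated torsion-free group $\bar\Gamma=\bar N\rtimes\Z$ and a separable commutative $\bar\Gamma$-$C^*$-algebra $B$ such that $\bar N$ satisfies the strong Novikov conjecture with coefficients, $\Ktop_0(\bar\Gamma;B)\cong\Z$, and the assembly map for $\bar\Gamma$ with coefficients in $B$ is zero.
\end{thm}

Both kernels contain expanders, so the results on coarsely embeddable groups do not apply to them. We use the following positive result instead. Condition $(*)$ is a graphical small cancellation condition with constant $1/24$, stated in Section 3.1.

\begin{thm}\label{positive}
Let $\Gamma$ be the group defined by a graph $L$ which is labelled by a finite set and satisfies $(*)$. Let $N\leq\Gamma$ be a subgroup. Assume that, in the Cayley graph of $\Gamma$, every $N$-orbit meets every translate of every component of $L$ in a finite set. Then $N$ satisfies the strong Novikov conjecture with coefficients.

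In particular, if the components of $L$ are finite, then $\Gamma$ itself satisfies the strong Novikov conjecture with coefficients.
\end{thm}

The last statement applies to the groups containing expanders constructed by Osajda \cite{Osajda}, when the small cancellation constant is at most $1/24$. For groups of this kind, Willett and Yu \cite{WY} proved injectivity for a particular coefficient algebra.

The idea behind the counterexamples is simple. The inclusion $\Z[t,t^{-1}]\to\Z((t))$ of Laurent polynomials into Laurent series is injective, but it is zero on coinvariants, because $1=(1-t)(1+t+t^2+\cdots)$. We embed an infinite tower of expanders into a group which maps onto $\Z$ by the height in the tower. The projection onto the functions which are constant on each level plays the role of the geometric series. The kernel of the height map meets each copy of the tower in at most one level, so Theorem \ref{positive} applies to it.

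Several ingredients come from earlier work. The use of expander projections against the assembly map is due to Higson--Lafforgue--Skandalis \cite{HLS}. A layered graph and a swindle along its layers appear, in a different construction, in \cite{OAI1}. Our labelling adapts Osajda's use of the Lov\'asz local lemma \cite{Osajda}. The method of removing coefficients by placing linear codes on the relators is due to \cite{OAI2} and was developed by Yu \cite{Yu26}; Section 5 adapts it to an infinite relator with an involution. Proving injectivity by lifting operators to covering spaces is a known method \cite{CTWY,WY}, and the assembly map of lacunary hyperbolic groups is studied by approximation in \cite{FS,AFS}. A tower has cycles at all large scales, so no lacunarity is available here. It is replaced by Proposition \ref{onl}, whose constants do not depend on the relators.

The paper is organized as follows. In Section 2, we give a criterion for injectivity to pass to a direct limit of groups. In Section 3, we prove the localization theorem and Theorem \ref{positive}. In Section 4, we construct the tower and prove Theorem \ref{torsionfree}. In Section 5, we associate a compact abelian group to the tower and establish a spectral gap. In Section 6, we prove Theorem \ref{main} and Corollary \ref{anyquotient}.

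\section{The Baum--Connes map and direct limits}

In this section, we will collect the known permanence properties that we need, and then give a criterion for the strong Novikov conjecture in terms of norms.

\subsection{Permanence properties}
The functor $\Ktop_*(\Gamma;\cdot)$ is homotopy invariant and half exact, and $\Ktop_*(\Gamma;C_0(\Gamma))\cong K_*(\mathbb C)$; see \cite{CE}. The map $\mu$ factors through the maximal assembly map $\mu_{\max}$, whose target is $K_*(B\rtimes_{\max}\Gamma)$.

\begin{thm}\label{known}
The strong Novikov conjecture with coefficients
\begin{enumerate}
\item holds for countable groups which coarsely embed into Hilbert space \cite{Yu00,STY};
\item passes from $\Gamma/M$ to $\Gamma$ if $M$ is an amenable normal subgroup \textup{(\cite[Theorem 1.6]{Zhang}, based on \cite{HK})};
\item is closed under finite direct products \cite[Corollary 1.12]{Zhang} and increasing unions \cite{BMP}.
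\end{enumerate}
\end{thm}

If $B$ is faithfully represented on a Hilbert space $\mathcal H$, then $B\rr\Gamma$ is faithfully represented on $\ell^2(\Gamma,\mathcal H)$ by
\begin{equation}\label{regular}
b(\delta_y\otimes\xi)=\delta_y\otimes(y\cdot b)\xi,\qquad g(\delta_y\otimes\xi)=\delta_{yg^{-1}}\otimes\xi,
\end{equation}
for $b\in B$, $g,y\in\Gamma$ and $\xi\in\mathcal H$. When $B=C(\Omega)$ and $\omega\in\Omega$, the same formulas with evaluation at $\omega$ define a representation $\pi_\omega$ on $\ell^2(\Gamma)$, with $\pi_\omega(f)\delta_y=f(y^{-1}\omega)\delta_y$. The direct sum of the $\pi_\omega$ is faithful. A single $\pi_\omega$ is faithful if $\omega$ has dense orbit.

\subsection{Direct limits of groups}
Let $N_1\to N_2\to\cdots$ be surjective homomorphisms of countable groups with direct limit $N$. Let $B$ be an $N$-$C^*$-algebra, on which $N_k$ acts through $N$. The following lemma belongs to the colimit method of Bartels--Echterhoff--L\"uck \cite{BEL}; see also \cite[Section 10]{Yu26}.

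\begin{lem}\label{continuity}
We have $\Ktop_*(N;B)=\varinjlim\Ktop_*(N_k;B)$, and the connecting maps are compatible with $\mu_{\max}$.
\end{lem}

\begin{proof}
We use the Davis--L\"uck description of assembly, which agrees with the usual one by \cite{Kranz}. Thus $\Ktop_*(\Gamma;B)$ is the homotopy of a homotopy colimit over the category of orbits $\Gamma/F$ with $F$ finite, and the value at $\Gamma/F$ is the $K$-theory spectrum of $B\rtimes F$. This construction and $\mu_{\max}$ are natural for homomorphisms of groups over $N$ \cite{BEL}. Finite groups are finitely presented, so the orbit category for $N$ is the direct limit of the orbit categories for the $N_k$. Moreover, for a finite subgroup $F\leq N_m$, the image of $F$ in $N_k$ maps injectively to $N$ when $k$ is large. The lemma follows because homotopy colimits commute with each other.
\end{proof}

For $a\in C_c(N_1,B)$, denote by $a_k\in B\rr N_k$ and $a_\infty\in B\rr N$ the images of $a$.

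\begin{prop}\label{criterion}
Assume that $\mu$ is injective for every $N_k$ with coefficients in $B$, and that
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\|a_k\|\leq\|a_\infty\|\qquad\text{for all }a\in C_c(N_1,B).
\end{equation}
Then $\mu$ is injective for $N$ with coefficients in $B$.
\end{prop}

\begin{proof}
Let $\mu(x)=0$. By Lemma \ref{continuity}, $x$ is the image of some $x_m\in\Ktop_*(N_m;B)$. Let $x_k$ be the image of $x_m$ at stage $k\geq m$. Consider the canonical homomorphism
$$
\Psi:B\rtimes_{\max}N_m\to\prod_{k\geq m}B\rr N_k .
$$
By \eqref{limsup}, its composition with the quotient by $\bigoplus_kB\rr N_k$ factors through $B\rr N$. Hence $\Psi_*\mu_{\max}(x_m)$ comes from the $K$-theory of the direct sum. Its $k$-th coordinate is $\mu(x_k)$, which is therefore zero for large $k$. For such $k$ we get $x_k=0$, and so $x=0$.
\end{proof}

\section{Small cancellation and operator norm localization}

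In this section, we will show that the norm of a finite propagation operator on a small cancellation graph can be estimated near single vertices and single relators. We then deduce Theorem \ref{positive}.

\subsection{Small cancellation graphs}
A path in a graph is \emph{reduced} if it does not backtrack. A \emph{cycle} is a nontrivial simple closed path. The length of a path $\gamma$ is denoted by $|\gamma|$, and $[y,z]$ denotes a geodesic from $y$ to $z$.

Let $L$ be a countable graph without isolated vertices, whose edges are oriented and labelled by a set $S$. The group $\Gamma(L)$ is generated by $S$, and its relations are the words read on the cycles of $L$. We consider the following condition.
\begin{itemize}
\item[$(*)$] Reduced paths in $L$ carry reduced words. If two reduced paths $\gamma,\gamma'$ carry the same word and are not related by a label-preserving automorphism of $L$, then $|\gamma|<|\Pi|/24$ for every cycle $\Pi$ which has a vertex in common with $\gamma$.
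\end{itemize}
This implies the condition $Gr'(1/6)$ of \cite{Gruber,GS}. Under that condition, each component of $L$ embeds isometrically in the Cayley graph of $\Gamma(L)$, with convex image \cite[Section 2]{GS}. We need a formulation which also applies to covering spaces of the Cayley graph.

\begin{defn}\label{scg}
Let $X$ be a connected graph of bounded degree with a countable set of connected subgraphs, called relators, each having at least one edge. A piece in a relator $\Theta$ is a reduced path contained in $\Theta$ and in another relator. We call $X$ a small cancellation graph if
\begin{enumerate}
\item the cycles contained in relators normally generate $\pi_1(X)$;
\item if $\Pi$ is a cycle in a relator $\Theta$, then every piece in $\Theta$ which meets $\Pi$ has length less than $|\Pi|/24$.
\end{enumerate}
\end{defn}

If $S$ is finite and $L$ satisfies $(*)$, then the Cayley graph of $\Gamma(L)$ is a small cancellation graph whose relators are the translates of the components of $L$. Indeed, a path in two distinct translates has two lifts to $L$ which are not related by a label-preserving automorphism.

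\begin{lem}[\cite{Gruber,GS}]\label{diagram}
Let $X$ be a small cancellation graph.
\begin{enumerate}
\item Every geodesic of $X$ joining two vertices of a relator lies in that relator.
\item Every cycle in $X$ bounds a diagram $\Delta\to X$, homeomorphic to a disc, with the following property. The boundary of each face is mapped isomorphically onto a cycle in a relator, and its interior arcs are mapped to pieces in that relator.
\end{enumerate}
\end{lem}

\begin{proof}
For Cayley graphs of $Gr'(1/6)$-labelled graphs, over a possibly infinite alphabet, these are the convexity lemma and the van Kampen lemma in \cite[Section 2]{GS}; see also \cite[Lemma 2.13]{Gruber}. To reduce to this case, orient the edges of $X$ and label every edge by itself. Let $L$ be the disjoint union of the relators. It satisfies $Gr'(1/6)$. By Definition \ref{scg}(1), there is a label-preserving map from $X$ to the Cayley graph of $\Gamma(L)$. This map is injective, as one sees from the homomorphism which sends an edge to the difference of its endpoints in the free abelian group on the vertices of $X$. Now (1) follows, since relators are isometrically embedded and convex in the Cayley graph. A disc diagram with boundary in $X$ lies in $X$, since a face having one edge in $X$ lies in $X$. This gives (2).
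\end{proof}

\subsection{Geodesics}
Fix a small cancellation graph $X$. By Lemma \ref{diagram}(1), a relator meets a geodesic in a subpath or not at all. We will repeatedly use two facts about a cycle $\Pi$ in a relator $\Theta$.
\begin{itemize}
\item[(a)] A geodesic contains at most $|\Pi|/2$ edges of $\Pi$.
\item[(b)] A geodesic lying in a relator other than $\Theta$ contains fewer than $|\Pi|/24$ edges of $\Pi$.
\end{itemize}

\begin{lem}\label{triangle}
Let $e$ be an edge which lies on exactly one side of a geodesic triangle. Then $e$ lies on a cycle $\Pi$ in a relator such that at most $7|\Pi|/24$ edges of $\Pi$ are outside the triangle.
\end{lem}

\begin{proof}
Extend $e$ along its side in both directions until it first meets the other two sides, and join the two endpoints by a simple path in those sides. We can do this so as to obtain a cycle through $e$ made of at most three geodesic subpaths of the triangle. Let $\Delta$ be a diagram for it as in Lemma \ref{diagram}. We may assume that $\Delta$ has at least two faces.

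For a face $\Pi$, let $\operatorname{ext}(\Pi)$ and $\operatorname{int}(\Pi)$ be the numbers of its maximal exterior and interior arcs, and put $\kappa(\Pi)=6-2\operatorname{ext}(\Pi)-\operatorname{int}(\Pi)$. Euler's formula, in the form due to Strebel (see \cite[Section 2]{GS}), gives $\sum_\Pi\kappa(\Pi)\geq6$.

If $\operatorname{ext}(\Pi)=0$, then $\operatorname{int}(\Pi)>24$. If $\operatorname{ext}(\Pi)\geq2$, then $\operatorname{int}(\Pi)\geq2$. If $\operatorname{ext}(\Pi)=1$ and the exterior arc is geodesic, then $\operatorname{int}(\Pi)>12$ by (a). In these cases $\kappa(\Pi)\leq0$. Each remaining face has a corner of the boundary inside its exterior arc. So there are at most three of them, and each has $\kappa\leq3$. It follows that every face has $\kappa\geq-3$. Hence the face containing $e$ has at most seven interior arcs, and these are pieces.
\end{proof}

\begin{lem}\label{entry}
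Let $\Theta$ be a relator, and let $\gamma$ be a geodesic from $z$ to $u\in\Theta$ whose only vertex in $\Theta$ is $u$.
\begin{enumerate}
\item We have $|\gamma|\leq4d(z,\Theta)$.
\item If $z$ lies in a relator $\Theta'$ which meets $\Theta$, then $\gamma\subset\Theta'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w\in\Theta$ be nearest to $z$, put $r=d(z,w)$, and assume $|\gamma|>r$. The last edge of $\gamma$ lies neither on $[z,w]$ nor on $[w,u]\subset\Theta$. Lemma \ref{triangle} gives a cycle $\Pi$ through this edge, in a relator other than $\Theta$. By (a) and (b), at least $(1-\frac12-\frac1{24}-\frac7{24})|\Pi|=|\Pi|/6$ edges of $\Pi$ lie on $[z,w]$. Hence $|\Pi|\leq6r$ and $|\gamma|\leq r+|\Pi|/2\leq4r$.

(2) Let $w\in\Theta\cap\Theta'$, and consider the triangle with sides $\gamma$, $[z,w]\subset\Theta'$ and $[w,u]\subset\Theta$. An edge of $\gamma$ outside $\Theta'$ would lie on a cycle as in Lemma \ref{triangle}, in a relator other than $\Theta$ and $\Theta'$. This is impossible by (a) and (b), since $\frac12+\frac2{24}+\frac7{24}<1$.
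\end{proof}

Fix a vertex $o$, and a spanning tree of $X$ in which the path $\gamma_y$ from each vertex $y$ to $o$ is a geodesic of $X$. We say that a relator $\Theta$ is \emph{long for $y$} if the edges of $\gamma_y\cap\Theta$ cannot be covered by at most two other relators. By (b),
\begin{equation}\label{long}
\text{$\Theta$ is long for $y$ if some cycle $\Pi\subset\Theta$ has at least $|\Pi|/12$ edges on $\gamma_y$.}
\end{equation}

\begin{lem}\label{geometry}\leavevmode
\begin{enumerate}
\item Each vertex of $\gamma_y$ lies in at most two relators which are long for $y$, and distinct such relators have distinct first vertices on $\gamma_y$. In particular, at most one of them contains $y$. If it exists, we denote it by $\Theta(y)$.
\item Let $r\geq1$ and $d(y,z)\leq r$. Let $v$ be a vertex of $\gamma_y$ with $d(y,v)=6r$. Then either $v\in\gamma_z$, or $v$ lies in a relator which is long for both $y$ and $z$.
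\item Assume that all cycles in relators have length at least $8$. If an edge $e$ with endpoints $y\neq z$ is not in the spanning tree, then $\Theta(y)$ and $\Theta(z)$ exist, are equal, and contain $e$.
\item Let $y,y'$ be vertices of a relator $\Theta$, and let $u,u'$ be the last vertices of $\gamma_y,\gamma_{y'}$ in $\Theta$. Then $u=u'$, or $[u,u']$ is a piece in $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Among three subpaths of $\gamma_y$ with a common vertex, one lies in the union of the other two. Among two subpaths with the same first vertex, one contains the other.

(2) Assume $v\notin\gamma_z$. Apply Lemma \ref{triangle} to an edge of $\gamma_y$ at $v$ and the triangle with sides $\gamma_y,\gamma_z,[y,z]$. If the resulting cycle $\Pi$ meets $[y,z]$, then $|\Pi|\geq10r$. So in any case at most $|\Pi|/10$ of its edges lie on $[y,z]$. By (a), each of $\gamma_y,\gamma_z$ contains at least $(\frac12-\frac1{10}-\frac7{24})|\Pi|>|\Pi|/12$ edges of $\Pi$. Now use \eqref{long}.

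(3) Apply Lemma \ref{triangle} to $e$ and the triangle with sides $e,\gamma_y,\gamma_z$. Each of $\gamma_y,\gamma_z$ contains at least $\frac5{24}|\Pi|-1\geq|\Pi|/12$ edges of the resulting cycle $\Pi$. Again use \eqref{long}.

(4) Assume $u\neq u'$. The paths $\gamma_u,\gamma_{u'}$ meet $\Theta$ only in their initial vertices. Apply Lemma \ref{triangle} to the first edge of $[u,u']\subset\Theta$ and the triangle with sides $[u,u'],\gamma_u,\gamma_{u'}$. We get a cycle $\Pi\ni u$ in a relator $\Theta'$. By (a), $\Pi$ has an edge on $\gamma_u\cup\gamma_{u'}$, so $\Theta'\neq\Theta$. By (a) and (b), $\Pi$ then has an edge on $\gamma_{u'}$. By Lemma \ref{entry}(2), the part of $\gamma_{u'}$ from $u'$ to its first vertex in $\Theta'$ lies in $\Theta$, so it is trivial. Thus $u,u'\in\Theta'$, and $[u,u']\subset\Theta\cap\Theta'$.
\end{proof}

\subsection{Localization near relators}
Let $\ell^2(X,\mathcal H)$ be the space of square summable functions from the vertices of $X$ to a Hilbert space $\mathcal H$. Write $\chi_Y$ for multiplication by the characteristic function of $Y$. An operator $a$ has propagation at most $r$ if $\chi_{\{z\}}a\chi_{\{y\}}=0$ whenever $d(y,z)>r$.

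\begin{prop}\label{onl}
Let $X$ be a small cancellation graph and $r\geq1$ an integer. If a bounded operator $a$ on $\ell^2(X,\mathcal H)$ has propagation at most $r$, then
$$
\|a\|\leq600\,r^{3/2}\sup_Y\|a\chi_Y\|,
$$
where $Y$ runs over the $6r$-neighborhoods of vertices and of relators.
\end{prop}

\begin{proof}
Let $v(y)$ be the vertex of $\gamma_y$ at distance $\min\{6r,d(y,o)\}$ from $y$. Let $I(y)$ be the set consisting of $v(y)$ and the relators which are long for $y$ and contain $v(y)$. Let $J(z)$ be the set consisting of those vertices of $\gamma_z$, and those relators long for $z$, which are at distance at most $7r$ from $z$. By Lemma \ref{entry}(1), a relator in $J(z)$ has its first vertex on $\gamma_z$ within $28r$ of $z$. So Lemma \ref{geometry}(1) gives
$$
|I(y)|\leq3,\qquad|J(z)|\leq(7r+1)+(28r+1)\leq37r .
$$
If $d(y,z)\leq r$, then $I(y)\cap J(z)\neq\emptyset$. This is clear if $v(y)=o$, and otherwise it is Lemma \ref{geometry}(2).

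For a nonempty set $E$ of at most three vertices and relators, put
$$
Y_E=\{y:E\subset I(y)\},\qquad Z_E=\{z:E\subset J(z)\}.
$$
The sum of $(-1)^{|E|+1}$ over the nonempty subsets $E$ of a nonempty finite set is $1$. Hence, for finitely supported $\xi$ and $\eta$,
$$
\langle a\xi,\eta\rangle=\sum_E(-1)^{|E|+1}\langle a\chi_{Y_E}\xi,\chi_{Z_E}\eta\rangle .
$$
A vertex lies in at most $7$ of the sets $Y_E$ and in at most $(37r)^3$ of the sets $Z_E$. The Cauchy--Schwarz inequality gives
$$
|\langle a\xi,\eta\rangle|\leq\sqrt{7(37r)^3}\,\sup_E\|a\chi_{Y_E}\|\,\|\xi\|\,\|\eta\| .
$$
Finally, $Y_E$ lies in the $6r$-neighborhood of any member of $E$, and $7\cdot37^3<600^2$.
\end{proof}

\subsection{The strong Novikov conjecture for subgroups}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $X$ be the Cayley graph of $\Gamma$, with base vertex $o$. The group $N$ acts freely on $X$ and permutes the relators. We will verify the hypotheses of Proposition \ref{criterion}.

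\emph{Step 1: the approximating groups.} Let $\Theta_1,\Theta_2,\ldots$ represent the $N$-orbits of relators. By hypothesis, $\Theta_i$ has finite stabilizer in $N$, and only finitely many of its edges lie in the $k$-neighborhood of the orbit $No$. Choose a finite connected subgraph $\Theta_i^{(k)}\subset\Theta_i$ which contains these edges, has at least one edge, and is invariant under the stabilizer. We choose these subgraphs increasing in $k$, so that they exhaust $\Theta_i$. For $\Theta=g\Theta_i$ with $g\in N$, put $\Theta^{(k)}=g\Theta_i^{(k)}$.

Let $\mathcal R_k$ be the set of the graphs $g\Theta_i^{(k)}$ with $g\in N$ and $i\leq k$. Let $K_k$ be the normal subgroup of $\pi_1(X)$ generated by their cycles. Since $\mathcal R_k$ is $N$-invariant, $K_k$ is normal in $\pi_1(N\backslash X)$. Put $N_k=\pi_1(N\backslash X)/K_k$, and let $X_k\to X$ be the covering associated with $K_k$. We denote its base vertex again by $o$. The group $N_k$ acts freely on $X_k$. Since $\bigcup_kK_k=\pi_1(X)$, we have $N=\varinjlim N_k$.

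The members of $\mathcal R_k$ lift isomorphically to $X_k$, and we take their lifts as the relators of $X_k$. Two distinct lifts of the same graph are disjoint. So pieces of $X_k$ project to pieces of $X$, and $X_k$ is a small cancellation graph. Its relators have uniformly bounded size. By Lemma \ref{triangle} and (a), its geodesic triangles are uniformly thin. A hyperbolic graph of bounded degree has finite asymptotic dimension \cite{Roe}, and hence coarsely embeds into Hilbert space. The orbit map $N_k\to X_k$ is a coarse embedding. By Theorem \ref{known}(1), $N_k$ satisfies the strong Novikov conjecture with coefficients.

\emph{Step 2: injectivity near relators.} Fix $r\geq1$. We claim that, for all large $k$, the map $X_k\to X$ is injective on the intersection of $N_ko$ with the $7r$-neighborhood of any vertex or relator.

Take $k\geq14r$ so large that $K_k$ contains the finitely many closed paths at $o$ of length at most $28r$. Then every closed path of length at most $28r$ based at a point of $No$ has only closed lifts. This proves the claim for neighborhoods of vertices.

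Now let $y_1,y_2\in N_ko$ have the same image $y\in X$, and let them be within $7r$ of vertices $u_1,u_2$ of a lift of $\Theta^{(k)}\in\mathcal R_k$. A geodesic of $X$ between the images of $u_1$ and $u_2$ has length at most $14r$ and stays within $14r$ of $y$. It lies in $\Theta$ by convexity, and hence in $\Theta^{(k)}$. So it lifts to a path from $u_1$ to $u_2$. We obtain a path from $y_1$ to $y_2$ of length at most $28r$ whose projection is closed. Therefore $y_1=y_2$.

\emph{Step 3: the norms.} Let $B$ be an $N$-$C^*$-algebra and $a\in C_c(N_1,B)$. Choose an integer $r\geq1$ such that $d(o,go)\leq r$ in $X_1$ for all $g$ in the support of $a$. Identify $N_k$ with $N_ko$. By \eqref{regular} and extension by zero, $a_k$ is an operator on $\ell^2(X_k,\mathcal H)$ of propagation at most $r$.

Let $k$ be large, and let $Y$ be the $6r$-neighborhood of a vertex or a relator of $X_k$. By Step 2, the map $N_k\to N$ is injective on the set of elements within $r$ of $Y$. By \eqref{regular}, the resulting isometry intertwines $a_k$ and $a_\infty$ on vectors supported in $Y\cap N_k$. Thus $\|a_k\chi_Y\|\leq\|a_\infty\|$, and Proposition \ref{onl} gives
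$$
\limsup_k\|a_k\|\leq600\,r^{3/2}\|a_\infty\| .
$$
Applying this to $(a^*a)^l$, we get $\limsup_k\|a_k\|^{2l}\leq600(2lr)^{3/2}\|a_\infty\|^{2l}$. Taking $2l$-th roots and letting $l\to\infty$ proves \eqref{limsup}.
\end{proof}

\section{A tower of expanders}

In this section, we will construct a connected labelled graph whose levels are expanders, and use it to prove Theorem \ref{torsionfree}.

\subsection{The geometric construction}
Let $a_1,a_2,v,b$ be a basis of a free subgroup of $\SL_2(\Z)$. The subgroup $\langle a_1,a_2\rangle$ is Zariski dense. By Bourgain--Gamburd \cite{BG}, there are an odd prime $p$ and $\delta>0$ such that, for all $n$, the Laplacian of the Cayley graph of $\SL_2(\Z/p^n)$ with respect to $a_1,a_2$ is at least $\delta$ on the orthogonal complement of the constants. The same holds for each conjugate of this pair. Choose $l$ with $l\delta\geq4$, and put
$$
\mathcal A=\{v^ia_1v^{-i},\,v^ia_2v^{-i}:1\leq i\leq l\},\qquad D=4l .
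$$
The elements of $\mathcal A\cup\{b\}$ are called \emph{letters}. They form a basis of a free group.

Let $n_0\geq4$ be a large integer, and put $j_0=2^{n_0}$. For $j\geq j_0$, let $n(j)=\lfloor\log_2j\rfloor$, and let $T_j$ be a copy of the Cayley graph of $\SL_2(\Z/p^{n(j)})$ with respect to $\mathcal A$. We call $T_j$ the $j$-th \emph{level}, its edges \emph{horizontal}, and $n(j)$ the \emph{rank} of its vertices. The graph $T_j$ is $D$-regular. Adding the $l$ Laplacians shows that its adjacency operator satisfies
\begin{equation}\label{gap}
\langle A\xi,\xi\rangle\leq(D-4)\|\xi\|^2\qquad\text{for $\xi$ orthogonal to the constants.}
\end{equation}

Choose a section $s_j:T_j\to T_{j+1}$ of the reduction map on vertices, with $s_j(-x)=-s_j(x)$. Join each $x\in T_j$ to $s_j(x)b\in T_{j+1}$ by a \emph{vertical} edge with letter $b$. The resulting connected graph is the \emph{tower} $T$. Multiplication by $-1$ defines a free involution $\iota$ of $T$, and we put $\bar T=T/\iota$. In $T$ and in $\bar T$, each vertex has at most one incoming and one outgoing edge with a given letter, so degrees are at most $D+2$. The levels of $\bar T$ also satisfy \eqref{gap}. In both graphs, the sizes of consecutive levels have ratio $1$ or $p^3$.

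\begin{lem}\label{girth}
There is $c\in(0,1)$, independent of $n_0$, such that every nontrivial reduced closed path in $\bar T$ through a vertex of rank $n$ has length greater than $cn$.
\end{lem}

\begin{proof}
We may assume that the length is at most $n$. Then all vertices of the path have rank at least $n-1$. Modulo $p^{n-1}$, each edge acts by right multiplication by its letter. So the word $w\in\SL_2(\Z)$ read on the path is congruent to $\pm1$ modulo $p^{n-1}$. It is a nontrivial element of a free group, so $w\neq\pm1$. Hence $\|w\|\geq p^{n-1}-1\geq2^{n/2}$. On the other hand, $\|w\|$ grows at most exponentially with the length of the word.
\end{proof}

Fix $\eps>0$ with $\eps\leq c/24$ and $(D+2)^{5\eps}\leq2^{1/4}$. From now on, $n_0$ is so large that $cn_0\geq8$ and that Lemma \ref{code} below applies. The bound required there depends only on $p$.

\subsection{The labelling}

\begin{lem}\label{coloring}
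The vertices of $\bar T$ can be colored with finitely many colors so that the following holds. If two distinct reduced paths have the same word in the letters and the same sequence of colors, and one of them contains a vertex of rank $n$, then their length is less than $\eps n$.
\end{lem}

\begin{proof}
We use the following form of the Lov\'asz local lemma \cite[Chapter 5]{AS}. Consider finitely many events determined by independent random variables, where the event $E$ depends on $|E|$ variables. Suppose that, for each variable, the sum of $2^{|E|}\mathbb P(E)$ over the events depending on it is at most $1/2$. Then with positive probability none of the events occurs. This is the general local lemma with weights $2^{|E|}\mathbb P(E)$.

Let $\bar T[n]$ be the subgraph spanned by the vertices of ranks $n$ and $n+1$. It has at most $p^{8n}$ vertices. Put $k_n=\lceil\eps n\rceil$. We construct maps $\phi_n$ from the vertices of $\bar T[n]$ to $\{1,\ldots,\nu\}$, by induction on $n\geq n_0$, with the following property. Let $n_0\leq m\leq n$, and let $\gamma\subset\bar T[m]$ and $\gamma'\subset\bar T[n]$ be distinct reduced paths with $k_m$ vertices and the same word. Then the sequences $\phi_m(\gamma)$ and $\phi_n(\gamma')$ differ.

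Choose the values of $\phi_n$ independently and uniformly. Each pair $(\gamma,\gamma')$ gives a bad event depending on at most $2k_m$ variables. The paths are simple by Lemma \ref{girth}. If $m<n$, the event has probability $\nu^{-k_m}$. Let $m=n$. Corresponding vertices of $\gamma$ and $\gamma'$ are distinct, since a path is determined by its word and its vertex at any one position. So the event requires $\phi_n$ to be constant on disjoint sets, each of size at least two, which together have at least $k_m$ vertices. Its probability is at most $\nu^{-k_m/2}$.

For each $m$, a given variable occurs in at most $2k_m(D+2)^{k_m}p^{8m}$ events. Since $k_m\geq\eps m$, we can choose $\nu$, independently of $n$, such that
$$
\sum_{m\geq1}2k_m(D+2)^{k_m}p^{8m}4^{k_m}\nu^{-k_m/2}\leq\frac12 .
$$
The local lemma now gives $\phi_n$. We color a vertex $y$ of rank $n$ by
$$
\big(n\bmod2,\ \phi_n(y),\ \phi_{n-1}(y)\big),
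$$
where $\phi_{n_0-1}$ is constant.

Suppose that two paths as in the statement have at least $k_n$ vertices. Pass to corresponding subpaths with $k_n$ vertices, one of which contains a vertex of rank $n$. Let $m\leq n$ be the least rank on these subpaths. Pass to corresponding subpaths $\gamma,\gamma'$ with $k_m$ vertices, where $\gamma$ contains a vertex of rank $m$. Let $m'\geq m$ be the least rank on $\gamma'$. Since $k_m\leq2^m$, we have $\gamma\subset\bar T[m]$ and $\gamma'\subset\bar T[m']$. The letters and the parities determine how the rank changes along a path. So the ranks of corresponding vertices differ by the constant $m'-m$. Equality of the colors gives $\phi_m(\gamma)=\phi_{m'}(\gamma')$, a contradiction.
\end{proof}

Lift the coloring to $T$, and choose a function $\sigma:T\to\{\pm1\}$ on the vertices with $\sigma(\iota y)=-\sigma(y)$. The \emph{label} of an edge from $y$ to $z$ consists of its letter, the colors of $y$ and $z$, and the \emph{sign} $\sigma(y)\sigma(z)$. Let $S$ be the finite set of labels which occur. The labelling is $\iota$-invariant, so it descends to $\bar T$.

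By Lemma \ref{coloring}, the only label-preserving automorphisms of $T$ are $1$ and $\iota$, and $\bar T$ has only the identity. By Lemmas \ref{girth} and \ref{coloring}, both graphs satisfy $(*)$. Put
$$
\Gamma=\Gamma(T),\qquad\bar\Gamma=\Gamma(\bar T),
$$
and identify $T$ and $\bar T$ with subgraphs of the respective Cayley graphs. The stabilizer of $\bar T$ in $\bar\Gamma$ is trivial, and $\bar\Gamma$ is torsion-free by \cite[Theorem 2.18]{Gruber}. The involution of $T$ is left multiplication by an element $\iota\in\Gamma$ of order two, and the stabilizer of $T$ is $\{1,\iota\}$. So levels and ranks are well defined in every relator $gT$. By Lemma \ref{coloring},
\begin{equation}\label{piece}
\text{a piece in $gT$ containing a vertex of rank $n$ has length less than $\eps n$.}
\end{equation}

Send the labels with letter $b$ to $1$ and all other labels to $0$. This defines surjective homomorphisms $h:\Gamma\to\Z$ and $\bar h:\bar\Gamma\to\Z$. A coset of the kernel meets each relator in at most one level. Theorem \ref{positive} therefore gives the following.

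\begin{prop}\label{kernels}
The groups $\ker h$ and $\ker\bar h$ satisfy the strong Novikov conjecture with coefficients.
\end{prop}

\subsection{The torsion-free extension}

\begin{proof}[Proof of Theorem \ref{torsionfree}]
Put $\bar N=\ker\bar h$. By Proposition \ref{kernels}, it remains to construct $B$.

Let $Y$ be the closure of the orbit $O=\{g\bar T:g\in\bar\Gamma\}$ in the compact space of all sets of edges of the Cayley graph. A cycle of $\bar T$ lies in no other translate, so $\bar T$ is an isolated point of $Y$. Thus $O\cong\bar\Gamma$ is open and discrete. Put $\partial Y=Y\setminus O$, and let $B$ be the mapping cone of the restriction map:
$$
B=\{(f,F)\in C(Y)\oplus C_0([0,1),C(\partial Y)):F(0)=f|_{\partial Y}\}.
$$
It contains $C_0(O)$ as an ideal with equivariantly contractible quotient. Hence the inclusion induces an isomorphism
$$
K_*(\mathbb C)\cong\Ktop_*(\bar\Gamma;C_0(O))\to\Ktop_*(\bar\Gamma;B).
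$$
By naturality of $\mu$, it suffices to show that a rank one projection in $C_0(O)\rr\bar\Gamma=\mathcal K(\ell^2\bar\Gamma)$ has zero class in $K_0(B\rr\bar\Gamma)$.

The algebra $B\rr\bar\Gamma$ is the mapping cone of $C(Y)\rr\bar\Gamma\to C(\partial Y)\rr\bar\Gamma$. Indeed, it is a subalgebra of this cone which contains the suspension ideal and maps onto $C(Y)\rr\bar\Gamma$. Let $\mathcal I$ be the kernel of $C(Y)\rr\bar\Gamma\to C(\partial Y)\rr\bar\Gamma$. Then the inclusion of $\mathcal K(\ell^2\bar\Gamma)$ into $B\rr\bar\Gamma$ factors through $\mathcal I$.

Represent $C(Y)\rr\bar\Gamma$ faithfully on $\ell^2(\bar\Gamma)$ by $\pi_{\bar T}$. For $s\in S$, the condition that the edge from $y$ with label $s$ belongs to $\bar T$ is a clopen condition on $y^{-1}\bar T$. So the algebra contains the adjacency operator $A$ of the horizontal edges of $\bar T$. It also contains the partial isometry $W$ which moves each vertex of $\bar T$ along its outgoing vertical edge. By \eqref{gap}, it contains the spectral projection $P$ of $A$ at $D$. The range of $P$ has the orthonormal basis $(\xi_j)_{j\geq j_0}$, where $\xi_j$ is the normalized characteristic function of the $j$-th level.

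The diagonal entries of $P$ tend to zero at infinity, so the conditional expectation of $P$ lies in $C_0(O)$. The conditional expectation on $C(\partial Y)\rr\bar\Gamma$ is faithful, and therefore $P\in\mathcal I$. The operator $PWP$ maps $\xi_j$ to $\xi_{j+1}$ or to $p^{-3/2}\xi_{j+1}$. So its polar part $R$ belongs to $\mathcal I$. We have $R^*R=P$ and $RR^*=P-P_0$, where $P_0$ is the rank one projection onto $\mathbb C\xi_{j_0}$. Hence $[P_0]=0$ in $K_0(\mathcal I)$.
\end{proof}

\section{A compact group associated with the tower}

In this section, we will replace the space $Y$ by a compact abelian group $\Omega$ on which $\Gamma$ acts by automorphisms. The crossed product $C(\Omega)\rr\Gamma$ is then a reduced group $C^*$-algebra. Such an algebra has a faithful trace, so the shift along the tower cannot go on forever at every point of $\Omega$. We will arrange that the function $\sigma$ can be read locally on any level where the shift stops.

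Throughout, $X$ is the Cayley graph of $\Gamma$, and functions on a graph are functions on its vertices.

\subsection{A linear code on the tower}
The \emph{star} of a vertex $y\in T$ is the set of labels in $S\sqcup S^{-1}$ of the edges of $T$ leaving $y$. There are finitely many stars. Choose a prime $q\geq2^{32}$, large enough that the stars can be numbered by distinct elements of $\F_q$. Let $\operatorname{st}(y)\in\F_q$ be the number of the star of $y$, and put $V=\F_q^3$.

Define $w_0:T\to V$ by $w_0(y)=(1,\operatorname{st}(y),0)$. For $m\geq1$, we will choose $w_m:T\to V$ such that
\begin{equation}\label{basis}
w_m\circ\iota=-w_m,\qquad w_m|_{T_j}=0\ \text{ if }j<m,\qquad w_m|_{T_j}=(0,0,\sigma)\ \text{ if }j=m.
\end{equation}
The sums $\sum_{m\geq0}\theta_mw_m$ with $\theta_m\in\F_q$ are finite on each level. They form a compact $\iota$-invariant subspace $\mathcal C\subset V^T$. We say that $T_j$ is \emph{complete} for $x\in\mathcal C$ if the first two coordinates of $x$ and $w_0$ agree on $T_j$.

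\begin{lem}\label{code}
If $n_0$ is large enough in terms of $p$, then the $w_m$ can be chosen with the following properties.
\begin{enumerate}
\item Let $x=\sum_m\theta_mw_m$ and $j\geq j_0$. If $\theta_0=1$ and $\theta_1=\cdots=\theta_{j-1}=0$, then $T_j$ is complete, and the third coordinate of $x$ on $T_j$ is $\theta_j\sigma$. Otherwise the first coordinate of $x$ equals $1$ on at most a quarter of $T_j$.
\item If $E\subset T$ is a ball of radius $5\eps n$ about a vertex of rank $n$, then the restriction map $\mathcal C\to V^E$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
On the levels $T_j$ with $j>m$, choose the values of $w_m$ independently and uniformly at one vertex of each $\iota$-orbit, and extend by \eqref{basis}. In this proof, $|T_j|$ is the number of vertices of $T_j$.

(1) If $\theta_1=\cdots=\theta_{j-1}=0$, then $x=\theta_0w_0+(0,0,\theta_j\sigma)$ on $T_j$, and the assertion is clear. Otherwise, the first coordinate of $x$ takes the value $1$ on a given orbit $\{y,\iota y\}\subset T_j$ with probability at most $2/q$, independently for different orbits. Failure requires this to happen on at least $|T_j|/8$ orbits. There are at most $q^j$ choices of $\theta_0,\ldots,\theta_{j-1}$, and $|T_j|\geq16j$ when $n_0$ is large. So the probability of failure at level $j$ is at most
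$$
q^j\,2^{|T_j|/2}(2/q)^{|T_j|/8}\leq2^{|T_j|}q^{-|T_j|/16}\leq2^{-|T_j|}.
$$

(2) Let $u$ be the center of $E$. The ball has at most $2(D+2)^{5\eps n}\leq2^{n/2}$ vertices, all in levels above $2^{n-1}$. By Lemma \ref{girth}, $d(u,\iota u)>cn>10\eps n$, so $E$ contains no pair $\{y,\iota y\}$. Hence the restrictions of $w_1,\ldots,w_{2^{n-1}}$ to $E$ are independent and uniform in $V^E$. The probability that some nonzero linear functional annihilates all of them is at most $q^{3\cdot2^{n/2}-2^{n-1}}$. There are at most $2^np^{3n}$ vertices of rank $n$.

The sum of all these probabilities tends to zero as $n_0\to\infty$, uniformly in $q\geq2^{32}$.
\end{proof}

\subsection{The compact group}
Let $\Gamma$ act on $V^\Gamma$ by $(g\omega)(y)=\omega(g^{-1}y)$, and put
$$
\Omega=\{\omega\in V^\Gamma:(g^{-1}\omega)|_T\in\mathcal C\text{ for all }g\in\Gamma\}.
$$
This is a compact $\Gamma$-invariant subgroup of $V^\Gamma$. We write $\omega=(\omega_1,\omega_2,\omega_3)$.

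\begin{prop}\label{onto}
The restriction map $\Omega\to\mathcal C$ is onto.
\end{prop}

\begin{proof}
Let $V[E]$ be the space of finitely supported functions $E\to V$. The standard bilinear form on $V$ identifies $V^E$ with the dual of $V[E]$. For a relator $\Theta=gT$, let $\mathcal C_\Theta^\perp\subset V[\Theta]$ be the annihilator of $g\mathcal C$. Since $\mathcal C$ is closed, $\Omega$ is the annihilator of $\sum_\Theta\mathcal C_\Theta^\perp\subset V[\Gamma]$. It suffices to prove that
\begin{equation}\label{direct}
V[T]\cap\sum_{\Theta\neq T}\mathcal C_\Theta^\perp=0 .
\end{equation}
Indeed, every $x\in\mathcal C$ then extends from $V[T]$ to a functional on $V[\Gamma]$ which vanishes on all $\mathcal C_\Theta^\perp$.

Let $f=\sum_{\Theta\neq T}f_\Theta$ be a finite sum, with $f_\Theta\in\mathcal C_\Theta^\perp$ not all zero. Use the notation of Section 3.2, with $o\in T$. In the union of the supports of the $f_\Theta$, choose a vertex $y$ at maximal distance from $o$. Let $\Theta$ be any relator with $f_\Theta(y)\neq0$. We claim that $\Theta$ is long for $y$.

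Suppose not. Let $u$ be the last vertex of $\gamma_y$ in $\Theta$, and let $n$ be its rank in $\Theta$. The edges of $\gamma_y\cap\Theta$ are covered by at most two pieces. By \eqref{piece}, the one at $u$ has length less than $\eps n$. The other then contains a vertex of rank at most $n+1$. Hence $d(y,u)\leq3\eps n$. Now let $y'$ be in the support of $f_\Theta$, and let $u'$ be the last vertex of $\gamma_{y'}$ in $\Theta$. Lemma \ref{geometry}(4) and \eqref{piece} give $d(u,u')\leq\eps n$. Therefore
$$
d(y',u')=d(y',o)-d(u',o)\leq d(y,o)-d(u,o)+\eps n\leq4\eps n .
$$
So $f_\Theta$ is supported in the ball of radius $5\eps n$ about $u$ in $\Theta$. By Lemma \ref{code}(2), $f_\Theta=0$. This contradiction proves the claim.

Thus $\Theta=\Theta(y)$ is the only relator with $f_\Theta(y)\neq0$, and so $f(y)\neq0$. Moreover $y\notin T$, since otherwise $\gamma_y\subset T$ and $\Theta$ would not be long for $y$. Hence $f\notin V[T]$, which proves \eqref{direct}.
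\end{proof}

\subsection{The spectral gap}
Let $\omega\in\Omega$ and $y\in\Gamma$. If $\omega_1(y)=1$ and $\omega_2(y)$ is the number of a star, let $\operatorname{St}_\omega(y)$ be that star. Otherwise put $\operatorname{St}_\omega(y)=\emptyset$. Define a subgraph $X_\omega\subset X$ with vertex set $\Gamma$ as follows. The edge from $y$ to $ys$ with label $s$ belongs to $X_\omega$ if the letter of $s$ is in $\mathcal A$, and
$$
s\in\operatorname{St}_\omega(y),\qquad s^{-1}\in\operatorname{St}_\omega(ys).
$$
All degrees in $X_\omega$ are at most $D$.

A level $gT_j$ is \emph{complete for $\omega$} if $T_j$ is complete for $(g^{-1}\omega)|_T$. All edges of a complete level belong to $X_\omega$, so it is a connected component of $X_\omega$. A level contains a cycle, so it determines its relator. Hence distinct complete levels are disjoint. Let $X'_\omega$ be the union of the remaining components of $X_\omega$.

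\begin{prop}\label{spectral}
For every $\omega\in\Omega$, the adjacency operator of $X'_\omega$ has norm at most $\sqrt{D^2-1}$. The same bound holds if the edges are given arbitrary signs.
\end{prop}

\begin{proof}
We first show that a finite set $E$ of vertices of $X'_\omega$ spans at most $(D-1)|E|/2$ edges of $X'_\omega$. At most $|E|$ of these edges lie in the spanning tree of Section 3.2. For each level $\Lambda$ of a relator $\Theta$, with $\Lambda$ not complete, put
$$
E_\Lambda=\{y\in E\cap\Lambda:\Theta(y)=\Theta,\ \omega_1(y)=1\}.
$$
These sets are pairwise disjoint. Every edge of $X$ lies in a relator, so $X$ has no loops. By Lemma \ref{geometry}(3), each edge of $X'_\omega$ spanned by $E$ and not in the tree is an edge of some such $\Lambda$, with both endpoints in $E_\Lambda$. By Lemma \ref{code}(1), $E_\Lambda$ contains at most a quarter of the $|\Lambda|$ vertices of $\Lambda$. By \eqref{gap}, twice the number of edges of $\Lambda$ spanned by $E_\Lambda$ is at most
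$$
(D-4)|E_\Lambda|+4|E_\Lambda|^2/|\Lambda|\leq(D-3)|E_\Lambda| .
$$
Summing over $\Lambda$ gives the bound $|E|+(D-3)|E|/2=(D-1)|E|/2$.

Now let $\xi\geq0$ be a finitely supported unit vector on $X'_\omega$. Let $\alpha$ and $\beta$ be the sums over all edges of the smaller and of the larger value of $\xi^2$ at the endpoints. Then $\alpha+\beta\leq D$. Applying the above bound to the sets $\{\xi^2>t\}$ and integrating in $t$ gives $\alpha\leq(D-1)/2$. By the Cauchy--Schwarz inequality, the adjacency operator satisfies
$$
\langle A\xi,\xi\rangle\leq2\sqrt{\alpha\beta}\leq2\sqrt{\alpha(D-\alpha)}\leq\sqrt{D^2-1}.
$$
For general vectors and signs, take absolute values.
\end{proof}

\section{Proof of the main theorem}

In this section, we will define the extension and exhibit two projections in the group algebra of a finite subgroup. They have the same class in $K_0(\Cr G)$, but their difference has infinite order in $\Ktop_0(G;\mathbb C)$.

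Let $M$ be the Pontryagin dual of $\Omega$. It is a countable abelian group of exponent $q$. It is generated by the $\Gamma$-translates of the three characters $\omega\mapsto\exp(2\pi i\,\omega_k(1)/q)$, $k=1,2,3$. Put
$$
G=M\rtimes\Gamma,\qquad N=M\rtimes\ker h .
$$
Then $G$ is finitely generated and $G/N\cong\Z$. The Fourier transform gives $\Cr G=C(\Omega)\rr\Gamma$.

Let $U\subset\Omega$ be the set of all $\omega$ for which $T_{j_0}$ is complete. It is clopen and $\iota$-invariant. Define the projections
$$
e^\pm=\chi_U\,\frac{1\pm\iota}2 .
$$
The function $\chi_U$ depends on finitely many coordinates, so it is a finite linear combination of characters. These characters and $\iota$ generate a finite subgroup $F\leq G$, and $e^\pm\in\mathbb C[F]$.

\begin{prop}\label{equal}
We have $[e^+]=[e^-]$ in $K_0(\Cr G)$.
\end{prop}

\begin{proof}
We describe elements of $\Cr G$ by their images under the representations $\pi_\omega$. Right translations, and multiplication by any fixed function of $\omega(y)$, define such elements.

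Put $\sigma^+=1$ and $\sigma^-=\sigma$. For $s\in S$, put $\operatorname{sgn}^+(s)=1$, and let $\operatorname{sgn}^-(s)$ be the sign recorded in the label $s$. An edge of $T$ from $y$ to $z$ with label $s$ then has $\operatorname{sgn}^\pm(s)=\sigma^\pm(y)\sigma^\pm(z)$. For a level $\Lambda=gT_j$, consider the unit vectors
$$
\xi^\pm_\Lambda=|\Lambda|^{-1/2}\sum_{y\in T_j}\sigma^\pm(y)\,\delta_{gy},
$$
which are well defined up to sign.

\emph{Step 1: the projections onto complete levels.} Let $A^\pm\in\Cr G$ act under $\pi_\omega$ as the adjacency operator of $X_\omega$ with the signs $\operatorname{sgn}^\pm$. On a complete level, it is conjugate to the unsigned adjacency operator by multiplication by $\sigma^\pm$. By \eqref{gap} and Proposition \ref{spectral}, the spectrum of $A^\pm$ lies in $[-D,\sqrt{D^2-1}]\cup\{D\}$. So the spectral projection $P^\pm$ at $D$ belongs to $\Cr G$. The vectors $\xi_\Lambda^\pm$, with $\Lambda$ complete for $\omega$, form an orthonormal basis of the range of $\pi_\omega(P^\pm)$.

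\emph{Step 2: the shift.} By Lemma \ref{code}(1), the restriction of $\omega_3$ to a complete level is a multiple of the translate of $\sigma$. We call the level \emph{terminal} if this multiple is nonzero. The same lemma shows that a complete level which is not terminal is followed, in its relator, by a complete level. It also shows that every complete level $gT_j$ with $j>j_0$ arises in this way, from exactly one complete level.

Define $W^\pm\in\Cr G$ as follows. If $\omega_3(y)=0$ and $\operatorname{St}_\omega(y)\neq\emptyset$, let $s$ be the unique element of $\operatorname{St}_\omega(y)\cap S$ with letter $b$, and put
$$
\pi_\omega(W^\pm)\delta_y=\operatorname{sgn}^\pm(s)\,\delta_{ys}.
$$
Otherwise put $\pi_\omega(W^\pm)\delta_y=0$.

If $\Lambda$ is terminal, then $\pi_\omega(W^\pm)\xi_\Lambda^\pm=0$. If $\Lambda$ is complete and not terminal, then $\pi_\omega(W^\pm)\xi^\pm_\Lambda$ is supported in the next level $\Lambda'$, which is disjoint from all other complete levels. Hence, up to sign,
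$$
\pi_\omega(P^\pm W^\pm P^\pm)\,\xi_\Lambda^\pm=(|\Lambda|/|\Lambda'|)^{1/2}\,\xi_{\Lambda'}^\pm .
$$
The coefficient is $1$ or $p^{-3/2}$. So the polar part $R^\pm$ of $P^\pm W^\pm P^\pm$ belongs to $\Cr G$. Put
$$
P^\pm_{\mathrm{top}}=P^\pm-(R^\pm)^*R^\pm,\qquad P^\pm_{\mathrm{bot}}=P^\pm-R^\pm(R^\pm)^* .
$$
The first projects onto the span of the $\xi^\pm_\Lambda$ with $\Lambda$ terminal. The second projects onto the span of the $\xi^\pm_\Lambda$ with $\Lambda=gT_{j_0}$ complete. By their definition,
\begin{equation}\label{shift}
[P^\pm_{\mathrm{bot}}]=[P^\pm_{\mathrm{top}}].
\end{equation}

\emph{Step 3: the terminal levels.} Since $q$ is odd, there is an odd function $\psi:\F_q\to\{0,\pm1\}$ which vanishes only at $0$. Let $Z\in C(\Omega)$ act by $\pi_\omega(Z)\delta_y=\psi(\omega_3(y))\delta_y$. We have $\psi(\theta\sigma)=\psi(\theta)\sigma$. So $\pi_\omega(Z)$ maps $\xi^+_\Lambda$ to $\pm\xi^-_\Lambda$ if $\Lambda$ is terminal, and to zero if $\Lambda$ is complete and not terminal. Thus $ZP^+$ is a partial isometry from $P^+_{\mathrm{top}}$ to $P^-_{\mathrm{top}}$, and
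\begin{equation}\label{top}
[P^+_{\mathrm{top}}]=[P^-_{\mathrm{top}}].
\end{equation}

\emph{Step 4: the lowest levels.} The range of $\pi_\omega(e^\pm)$ has the orthonormal basis $(\delta_g\pm\delta_{g\iota})/\sqrt2$, indexed by the relators $gT$ for which $gT_{j_0}$ is complete. Consider the element
$$
(2|T_{j_0}|)^{-1/2}\sum_{y\in T_{j_0}}\sigma^\pm(y)\,y^{-1}\,e^\pm\in\Cr G .
$$
Since $\sigma^\pm(\iota y)=\pm\sigma^\pm(y)$, formula \eqref{regular} shows that it maps this basis vector to $\xi^\pm_{gT_{j_0}}$. So it is a partial isometry from $e^\pm$ to $P^\pm_{\mathrm{bot}}$. Together with \eqref{shift} and \eqref{top}, this gives
\[
[e^+]=[P^+_{\mathrm{bot}}]=[P^+_{\mathrm{top}}]=[P^-_{\mathrm{top}}]=[P^-_{\mathrm{bot}}]=[e^-].\qedhere
\]
\end{proof}

For a countable group $G'$ and $a\in\ell^1(G')$, let $\tau(a)$ be the sum of the coefficients of $a$ at the elements of order two. These elements form a conjugation invariant set, so $\tau$ is a bounded trace on $\ell^1(G')$. It is compatible with inclusions of groups.

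\begin{lem}\label{trace}
We have $\tau(e^+)-\tau(e^-)=1/q$.
\end{lem}

\begin{proof}
Write $\chi_U=\sum_{m\in M}c_mm$, so that $e^+-e^-=\sum_mc_m\,m\iota$. The element $m\iota$ has order two if and only if $m(\omega+\iota\omega)=1$ for all $\omega\in\Omega$. Since $q$ is odd, this says that $m$ is trivial on the subgroup $\Omega^\iota$ of fixed points. By orthogonality of characters, $\tau(e^+-e^-)$ is the measure of $U\cap\Omega^\iota$ for the Haar probability measure of $\Omega^\iota$.

By \eqref{basis}, the $\iota$-fixed subspace of $\mathcal C$ is $\F_qw_0$. By Proposition \ref{onto} and averaging over $\{1,\iota\}$, restriction maps $\Omega^\iota$ onto $\F_qw_0$. The set $U\cap\Omega^\iota$ is the preimage of $w_0$, so it has measure $1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subgroup $M$ is abelian and $N/M=\ker h$. So (1) follows from Proposition \ref{kernels} and Theorem \ref{known}(2).

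Let $G'$ be any countable group containing $G$. Let $z\in\Ktop_0(G';\mathbb C)$ be the image of
$$
[e^+]-[e^-]\in K_0(\mathbb C[F])=\Ktop_0(F;\mathbb C).
$$
By naturality of assembly and Proposition \ref{equal}, we have $\mu(z)=[e^+]-[e^-]=0$ in $K_0(\Cr G')$. On the other hand, the $\ell^1$ assembly map \cite{Lafforgue} sends $z$ to $[e^+]-[e^-]\in K_0(\ell^1G')$. By Lemma \ref{trace}, the homomorphism $\tau_*:K_0(\ell^1G')\to\mathbb C$ takes the value $1/q$ on this class. Hence $z$ has infinite order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anyquotient}]
Write $G=N\rtimes_\alpha\Z$, and let $t\in Q$ have infinite order. Let $K$ be the group of maps $f:Q\to N$ which satisfy $f(xt)=\alpha^{-1}(f(x))$ and are nontrivial on only finitely many cosets $x\langle t\rangle$. The group $Q$ acts on $K$ by left translation. Since $K$ is a countable direct sum of copies of $N$, it satisfies the strong Novikov conjecture with coefficients by Theorem \ref{known}(3). The maps supported on $\langle t\rangle$, together with $t$, generate a copy of $G$ in $K\rtimes Q$. Now apply the last statement of Theorem \ref{main}.
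\end{proof}

\begin{rem}
Our counterexamples concern the reduced assembly map. The group $\Gamma$ is the direct limit of the hyperbolic groups $\Gamma_k$ defined, over the alphabet $S$, by the first $k$ levels of $T$. By Theorem \ref{known}, each $M\rtimes\Gamma_k$ satisfies the strong Novikov conjecture with coefficients. The $K$-theory of maximal crossed products commutes with direct limits of groups. So $\mu_{\max}$ is injective for $G$ by Lemma \ref{continuity}, as in \cite[Section 10]{Yu26}. In particular, $G$ satisfies the Novikov conjecture on higher signatures. We do not know whether the group in Theorem \ref{main} can be chosen torsion-free.
\end{rem}

\end{document}
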